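\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\typeA}{\mathrm{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title{The $\typeA_2$ Kanade--Russell identities by column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-variable identities of Andrews--Schilling--Warnaar type
for cylindric partitions with three rows. Kanade and Russell established these for moduli
$5$, $6$, $7$, $8$ and $10$, and they are now known for all moduli through work of Warnaar
and of Chern, Nguyen, Tran and Wakhare. Our proof covers all moduli and starts from the
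definition of a cylindric partition. It uses the $q$-binomial theorem, the $q$-Vandermonde
sum and two column operations on an alternating sum. It needs no Bailey tree and no
computer calculation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Rogers--Ramanujan identities
\begin{align}
\sum_{n\geq 0}\frac{q^{n^2}}{(q)_n}=\frac{1}{\theta(q;\,q^5)},\qquad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q)_n}=\frac{1}{\theta(q^2;\,q^5)}
\end{align}
evaluate the principal characters of the level $3$ standard modules of $\typeA_1^{(1)}$,
see \cite{LW}. Our notation is $(a)_n=(a;q)_n=\prod_{0\leq t<n}(1-aq^t)$ and
$\theta(a_1,\dots,a_j;q)=\prod_i(a_i;q)_\infty(q/a_i;q)_\infty$. We put $1/(q)_n=0$ for
$n<0$, and $\qbin{N}{n}=(q)_N/((q)_n(q)_{N-n})$ for $N\geq0$. All series are formal.

Andrews, Schilling and Warnaar \cite{ASW} found analogues for $\typeA_2^{(1)}$ by means of
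an $\typeA_2$ Bailey lemma, but they reached only some of the modules at each level. Up to a
factor $(q)_\infty$, the characters in question count the cylindric partitions of Gessel
and Krattenthaler \cite{GK}, see \cite{Bor,FW}. Corteel and Welsh \cite{CW} showed that the
generating functions satisfy a recursion once a second variable $z$ records the largest
part. This led to complete sets of identities for moduli $7$ \cite{CW} and $8$ \cite{CDU}.

Kanade and Russell \cite[Conj.\ 5.1]{KR} then proposed two-variable formulas for a family
of ``seed'' profiles at every modulus, from which the recursion yields all other profiles.
Their main result is a proof for moduli $5$, $6$, $7$, $8$ and $10$. It treats each modulus
separately, and at modulus $10$ it rests on computer-checked combinations of hundreds of
relations. Uncu \cite{Unc} added moduli $11$ and $13$. Warnaar \cite{War} settled the case
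$z=1$ for all moduli by extending the $\typeA_2$ Bailey chain to a four-parameter Bailey
tree. Recently, Chern, Nguyen, Tran and Wakhare \cite{CNTW} restored $z$, by combining a
finite identity obtained from this tree \cite[Eq.\ (5.14)]{War} with the determinant
formula of \cite{GK}.

The theorem proved here, Theorem \ref{thm:main}, is therefore known. Our contribution is a
proof that does without the tree and its extra parameters. We write the alternating side
of Warnaar's finite identity as an alternating trilinear form evaluated on three
``columns''. The columns satisfy the two-term relations \eqref{eqn:col}, and these do three
jobs:
\begin{enumerate}
\item they give the Corteel--Welsh recursion, and hence the link with cylindric partitions
(Section \ref{sec:alt});
\item through that recursion, they give the starting identities at moduli $2$ and $4$,
while modulus $3$ comes from the $q$-binomial theorem (Section \ref{sec:small});
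\item they connect three arrangements of the columns, on each of which the ordinary
$\typeA_2$ Bailey lemma raises the modulus by $3$ (Section \ref{sec:step}).
\end{enumerate}
The third item is what replaces the tree. In Section \ref{sec:complete} we deduce the
complete sets of \cite{KR}.

Several ingredients come from earlier work. The idea of changing the parameter of a Bailey
pair by a determinant evaluation is from \cite[\S 3]{ASW}, and our column operations
develop it. The recursion is from \cite{CW}, the Bailey lemma and the starting identities
are from \cite{ASW,GK}, and the passage from the finite identity to the variable $z$ is as
in \cite{CNTW}. We prove each of these in the form we need, so the only results quoted for
Theorem \ref{thm:main} are the classical sums \cite[Chs.\ 2, 3]{And}
\begin{gather}
(x)_N=\sum_{t}(-x)^tq^{\binom t2}\qbin{N}{t},\qquad
\frac{1}{(z)_\infty}=\sum_{n\geq0}\frac{z^n}{(q)_n},
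\label{eqn:qbinthm}\\
\qbin{M+N}{K}=\sum_i q^{(M-i)(K-i)}\qbin{M}{i}\qbin{N}{K-i}
=\sum_i q^{i(N-K+i)}\qbin{M}{i}\qbin{N}{K-i},
\label{eqn:qvan}
\end{gather}
where $M,N\geq 0$.

\section{Cylindric partitions and their recursion}

Let $c=(c_0,c_1,c_2)$ be a composition of $\ell\geq1$, with zero parts allowed and indices
read modulo $3$. A cylindric partition of profile $c$ is a triple of partitions
$\Lambda=(\lambda^{(0)},\lambda^{(1)},\lambda^{(2)})$, each padded with zeros, such that
$\lambda^{(i-1)}_j\geq\lambda^{(i)}_{j+c_i}$ for all $i$ and all $j\geq1$. Let $F_c(z,q)$
be the sum of $z^{\max(\Lambda)}q^{\mathrm{wt}(\Lambda)}$ over all such $\Lambda$, where
$\max$ is the largest part and $\mathrm{wt}$ is the sum of the parts. Let $F_{c,n}$ be the
sum of $q^{\mathrm{wt}(\Lambda)}$ over those with $\max(\Lambda)\leq n$, so that
$F_{c,-1}=0$ and $F_{c,0}=1$. As in \cite{KR}, the series of interest is
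\begin{align}
H_c(z)=\frac{(zq)_\infty}{(q)_\infty}F_c(z,q)
=\frac{(z)_\infty}{(q)_\infty}\sum_{n\geq0}F_{c,n}z^n.
\label{eqn:H}
\end{align}
It is unchanged when $c$ is rotated.

Put $I_c=\{i\mid c_i>0\}$. For $J\subseteq I_c$ define a composition $c(J)$ of $\ell$ by
\begin{align}
c(J)_i=c_i-[i\in J]+[i-1\in J],
\end{align}
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise.

\begin{lem}[Corteel--Welsh \cite{CW}]
\label{lem:CW}
For $n\geq0$,
\begin{align}
F_{c,n-1}=\sum_{J\subseteq I_c}(-q^n)^{|J|}F_{c(J),n}.
\label{eqn:CW}
\end{align}
For fixed $\ell$, the equations with $n\geq1$ and the values $F_{c,0}=1$ have only one
solution in Laurent series in $q$.
\end{lem}
\begin{proof}
The case $n=0$ is clear. Let $n\geq1$ and $\max(\Lambda)\leq n$. Since $c_i=0$ forces
$\lambda_1^{(i-1)}\geq\lambda_1^{(i)}$, the part $n$ occurs in $\Lambda$ exactly when
$\lambda^{(i)}_1=n$ for some $i\in I_c$. Deleting the first part of each row in $J$ maps
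the $\Lambda$ with $\lambda^{(i)}_1=n$ for all $i\in J$ bijectively onto the cylindric
partitions of profile $c(J)$ with parts at most $n$. Inclusion--exclusion gives
\eqref{eqn:CW}.

If two solutions agree at $n-1$, their differences $d_c$ at $n$ satisfy
$d_c=-\sum_{J\neq\emptyset}(-q^n)^{|J|}d_{c(J)}$. This is impossible for a non-zero $d_c$
of least order in $q$.
\end{proof}

Multiplying \eqref{eqn:CW} by $z^n$ and summing gives the recursion in its usual form:
\begin{align}
H_c(z)=\sum_{\emptyset\neq J\subseteq I_c}(-1)^{|J|-1}(zq)_{|J|-1}H_{c(J)}(zq^{|J|}).
\label{eqn:Hrec}
\end{align}

\section{The sum-sides and the main theorem}

Write the modulus $m=\ell+3$ as $3k+\tau$ with $k\geq2$ and $\tau\in\{-1,0,1\}$. Put
$Q(r,s)=r^2-rs+s^2$, and for $r,s\geq0$ let
\begin{align}
g_\tau(r,s)=\frac{\beta_\tau(r,s)}{(q)_{r+s}(q)_{r+s+1}},\qquad
\beta_{-1}=q^{2rs}\qbin{r+s}{r},\quad
\beta_0=\qbin{r+s}{r}_{q^3},\quad
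\beta_1=\qbin{r+s}{r}.
\end{align}
For $\rho,\sigma\in\ZZ^{k-1}$, the sums of \cite{KR} are
\begin{align}
S_m(\rho\mid\sigma)=
\sum_{\substack{r_1,\dots,r_{k-1}\geq0\\ s_1,\dots,s_{k-1}\geq0}}
\frac{z^{r_1}q^{\sum_{i=1}^{k-1}(Q(r_i,s_i)+\rho_ir_i+\sigma_is_i)}}
{\prod_{i=1}^{k-2}(q)_{r_i-r_{i+1}}(q)_{s_i-s_{i+1}}}\,g_\tau(r_{k-1},s_{k-1}).
\end{align}
The substitution $z\mapsto zq^j$ adds $j$ to $\rho_1$. For $0\leq j\leq k-1$, let
$\ee_j\in\ZZ^{k-1}$ consist of $j$ zeros followed by ones, and let
$\ee_{-1}=(2,1,\dots,1)$.

\begin{thm}
\label{thm:main}
For every $m\geq5$ and every composition $c$ of $m-3$ with $c_1,c_2\leq k-1$,
\begin{align}
H_c(z)=
\begin{cases}
S_m(\ee_{c_1}\mid\ee_{c_2})-qS_m(\ee_{c_1-1}\mid\ee_{c_2-1}) & c_1,c_2>0,\\
S_m(\ee_{c_1}\mid\ee_0) & c_2=0,\\
S_m(\ee_0\mid\ee_{c_2})-q(1-z)S_m(\ee_{-1}\mid\ee_{c_2-1}) & c_1=0,\ c_2>0.
\end{cases}
\label{eqn:main}
\end{align}
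\end{thm}

The proof occupies the next three sections.

\section{An alternating sum}
\label{sec:alt}

\subsection{Columns}
Let $L=\{v\in\ZZ^3\mid v_0+v_1+v_2=0\}$ and $w=(1,0,-1)$. We write $u\cdot v$ for the
usual scalar product and $|v|^2=v\cdot v$. Define $\chi(v)\in\{0,\pm1\}$ by
\begin{align*}
\chi(v)\equiv(v_0-v_1)(v_1-v_2)(v_2-v_0)\pmod 3.
\end{align*}
Then $\chi$ is antisymmetric and $\chi(w)=1$. If $v\in L$ and $\chi(v)\neq0$, then
$|v|^2\equiv2\pmod6$. For any integer $m$ and finitely supported functions
$f_0,f_1,f_2\colon\ZZ\to\mathbb{Q}(q)$, put
\begin{align}
\langle f_0\wedge f_1\wedge f_2\rangle_m
=\sum_{v\in L}\chi(v)\,q^{m(|v|^2-2)/6}f_0(v_0)f_1(v_1)f_2(v_2).
\end{align}
This is trilinear and alternating, which justifies the wedge notation. Our columns are the
functions
\begin{align}
\phi^\nu_{n,p}(x)=\frac{q^{-\nu x}}{(q)_{n-x}(q)_{p+x}}\qquad(\nu,n,p\in\ZZ).
\end{align}
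Because $1/(q)_{t-1}=(1-q^t)/(q)_t$ for every integer $t$, they satisfy
\begin{align}
\phi^\nu_{n-1,p}=\phi^\nu_{n,p}-q^n\phi^{\nu+1}_{n,p},\qquad
\phi^\nu_{n,p-1}=\phi^\nu_{n,p}-q^p\phi^{\nu-1}_{n,p}.
\label{eqn:col}
\end{align}
Expanding with \eqref{eqn:col} gives
\begin{align}
\phi^{\nu+1}_{n,p-1}\wedge\phi^\nu_{n-1,p}
=(1-q^{n+p})\,\phi^{\nu+1}_{n,p}\wedge\phi^\nu_{n,p}
=(1-q^{n+p})\,\phi^{\nu+1}_{n,p-1}\wedge\phi^\nu_{n,p}.
\label{eqn:merge}
\end{align}

\subsection{The recursion}
Given any $c\in\ZZ^3$, let $m=c_0+c_1+c_2+3$ and choose $\nu\in\ZZ^3$ with
$\nu_0-\nu_1=c_1+1$ and $\nu_1-\nu_2=c_2+1$. For $r,s\geq0$ define
\begin{align}
W_c(r,s)=q^{\nu\cdot w}
\big\langle\phi^{\nu_0}_{r+1,s-1}\wedge\phi^{\nu_1}_{r,s}\wedge\phi^{\nu_2}_{r-1,s+1}\big\rangle_m.
\label{eqn:W}
\end{align}
Substituting $v=u+w$ turns this into
\begin{align}
W_c(r,s)=\sum_{u\in L}\frac{\chi(u+w)\,q^{E_c(u)}}{\prod_{j=0}^2(q)_{r-u_j}(q)_{s+u_j}},
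\qquad
E_c(u)=\frac m6|u|^2+\frac13\sum_{j=0}^2(c_j-c_{j+1})u_j.
\label{eqn:Wu}
\end{align}
In particular, the choice of $\nu$ is immaterial. Also $W_c(0,s)=1/(q)_s^3$, since only
$u=0$ contributes. Now $\chi(u+w)\equiv\prod_j(1+u_j-u_{j+1})\pmod 3$ is invariant under
rotating $u$ and under $u\mapsto-(u_2,u_1,u_0)$. Hence
\begin{align}
W_{(c_0,c_1,c_2)}(r,s)=W_{(c_1,c_2,c_0)}(r,s)=W_{(c_0,c_2,c_1)}(s,r).
\label{eqn:sym}
\end{align}

\begin{lem}
\label{lem:Wrec}
If $c$ is a composition of $\ell\geq1$, then for $r\geq1$ and $s\geq0$,
\begin{align}
W_c(r-1,s)=(1-q^{r+s})^{3-|I_c|}\sum_{J\subseteq I_c}(-q^r)^{|J|}W_{c(J)}(r,s).
\end{align}
\end{lem}
\begin{proof}
By \eqref{eqn:sym} we may assume $c_0>0$. Put $n_j=r+1-j$ and $p_j=s-1+j$, so that column
$j$ of $W_c(r-1,s)$ is $\phi^{\nu_j}_{n_j-1,p_j}$. If $c_j=0$, the preceding column is
$\phi^{\nu_j+1}_{n_j,p_j-1}$, and \eqref{eqn:merge} lets us replace column $j$ by
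$(1-q^{r+s})\phi^{\nu_j}_{n_j,p_j}$. Do this first for $j=2$ and then for $j=1$, whenever
it applies. For $j\in I_c$, use \eqref{eqn:col} to write column $j$ as
\begin{align*}
\phi^{\nu_j}_{n_j,p_j}-q^{r+w_j}\phi^{\nu_j+1}_{n_j,p_j},
\end{align*}
and expand. Raising $\nu_j$ by $1$ for all $j\in J$ changes $c$ into $c(J)$, and the
prefactor $q^{\nu\cdot w}$ absorbs the factors $q^{w_j}$.
\end{proof}

Let $s\to\infty$, noting that only finitely many $u$ contribute to \eqref{eqn:Wu} for
fixed $r$. The uniqueness in Lemma \ref{lem:CW} gives the following limiting case of the
Gessel--Krattenthaler formula.

\begin{cor}
\label{cor:GK}
If $c$ is a composition of $\ell\geq 1$, then
$F_{c,r}=(q)_\infty^3\lim_{s\to\infty}W_c(r,s)$ for all $r\geq0$.
\end{cor}

\section{Moduli \texorpdfstring{$2$, $3$, $4$}{2, 3, 4}}
\label{sec:small}

\begin{lem}[cf.\ \cite{ASW,GK}]
\label{lem:start}
For $\tau\in\{-1,0,1\}$ and $r,s\geq0$ we have
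$(q)_{r+s}^3W_{(\tau,0,0)}(r,s)=\beta_\tau(r,s)$.
\end{lem}
\begin{proof}
\emph{Mod $4$.} For $c=(1,0,0)$, Lemma \ref{lem:Wrec} and \eqref{eqn:sym} give
\begin{align*}
W_c(r-1,s)=(1-q^{r+s})^2(1-q^r)W_c(r,s).
\end{align*}
Since $W_c(0,s)=1/(q)_s^3$, we get $W_c(r,s)=1/((q)_r(q)_s(q)_{r+s}^2)$, as claimed.

\emph{Mod $2$.} Fix $r,s$ and consider the Laurent polynomial
\begin{align*}
Y_c(q)=(q)_{r+s}^3W_c(r,s)=\sum_{u\in L}\chi(u+w)\,q^{E_c(u)}\prod_{j=0}^2\qbin{r+s}{r-u_j}.
\end{align*}
Replacing $q$ by $1/q$ multiplies $\qbin{N}{n}$ by $q^{-n(N-n)}$, and so it multiplies the
product by $q^{|u|^2-3rs}$. As $|u|^2-E_c(u)=E_{-c}(u)$, we obtain
$Y_{-c}(q)=q^{3rs}Y_c(1/q)$. For $c=(1,0,0)$ the right side is $q^{2rs}\qbin{r+s}{r}$.

\emph{Mod $3$.} Let $c=(0,0,0)$, so that $E_c(u)=|u|^2/2$, and let $\zeta$ be a primitive
cube root of unity. We have $\chi(v)=\det(\zeta^{iv_j})/\det(\zeta^{iw_j})$, where
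$0\leq i,j\leq2$. Expand the numerator at $v=u+w$. The rest of the summand of $Y_c$ is
symmetric in $u$, so each of the six resulting factors $\zeta^{\sum_j\pi(j)u_j}$, with
$\pi$ a permutation of $\{0,1,2\}$, gives the same sum. Their coefficients add up to $1$.
We may therefore replace $\chi(u+w)$ by $\zeta^{-u_1-2u_2}$. By \eqref{eqn:qbinthm},
$(-1)^rq^{3\binom r2}Y_c$ is then the coefficient of $x^{3r}$ in
\begin{align*}
(x)_{r+s}(\zeta x)_{r+s}(\zeta^2x)_{r+s}=(x^3;q^3)_{r+s}.
\end{align*}
This coefficient is $(-1)^rq^{3\binom r2}\qbin{r+s}{r}_{q^3}$.
\end{proof}

\section{From modulus \texorpdfstring{$m$ to $m+3$}{m to m+3}}
\label{sec:step}

\subsection{The Bailey lemma}
Let $u_0,u_1,u_2$ be rational numbers with sum $0$ and integer differences. For
$r\in u_0+\ZZ$ and $s\in-u_0+\ZZ$, put
\begin{align}
\Phi_u(r,s)=\frac{(q)_{r+s}}{\prod_{j=0}^2(q)_{r-u_j}(q)_{s+u_j}}.
\end{align}
Here and in \eqref{eqn:V}, the quotient is read as $0$ if $r+s<0$.

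\begin{lem}[{Andrews--Schilling--Warnaar \cite[Thm.\ 4.3]{ASW}}]
\label{lem:bailey}
With $R,r\in u_0+\ZZ$ and $S,s\in-u_0+\ZZ$,
\begin{align}
\sum_{r,s}\frac{q^{Q(r,s)}\,\Phi_u(r,s)}{(q)_{R-r}(q)_{S-s}}=q^{|u|^2/2}\,\Phi_u(R,S).
\label{eqn:bailey}
\end{align}
\end{lem}
\begin{proof}
Let $r,-s,x,y,t$ be congruent modulo $\ZZ$. Taking $(M,N,K,i)=(r-y,s+y,r-x,r-t)$ in
\eqref{eqn:qvan} gives
\begin{align}
\frac{(q)_{r+s}}{(q)_{r-x}(q)_{r-y}(q)_{s+x}(q)_{s+y}}
=\sum_t\frac{q^{\epsilon}}{(q)_{r-t}(q)_{s+x+y-t}(q)_{t-x}(q)_{t-y}}
\label{eqn:V}
\end{align}
for either of the exponents $\epsilon=(t-x)(t-y)$ and $\epsilon=(r-t)(s+x+y-t)$. (If $M<0$
or $N<0$, both sides vanish.) With the first exponent and $s\to\infty$, this becomes
\begin{align}
\frac{1}{(q)_{r-x}(q)_{r-y}}=\sum_t\frac{q^{(t-x)(t-y)}}{(q)_{r-t}(q)_{t-x}(q)_{t-y}}.
\label{eqn:Vinf}
\end{align}
Expand $\Phi_u(r,s)$ by \eqref{eqn:V}, with $(x,y)=(u_1,u_2)$ and the second exponent. Since
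\begin{align*}
Q(r,s)+(r-t)(s-u_0-t)=\tfrac12|u|^2+(t-u_1)(t-u_2)+(r-u_0)(r-t)+(s+u_0)(s-u_0-t),
\end{align*}
the left side of \eqref{eqn:bailey} equals
\begin{align*}
q^{|u|^2/2}\sum_t\frac{q^{(t-u_1)(t-u_2)}}{(q)_{t-u_1}(q)_{t-u_2}}
\sum_r\frac{q^{(r-u_0)(r-t)}}{(q)_{R-r}(q)_{r-u_0}(q)_{r-t}}
\sum_s\frac{q^{(s+u_0)(s-u_0-t)}}{(q)_{S-s}(q)_{s+u_0}(q)_{s-u_0-t}}.
\end{align*}
By \eqref{eqn:Vinf}, the inner sums are $1/((q)_{R-u_0}(q)_{R-t})$ and
$1/((q)_{S+u_0}(q)_{S-u_0-t})$. The remaining sum over $t$ is \eqref{eqn:V} with the first
exponent.
\end{proof}

\subsection{Three arrangements of the columns}
For integers $m,a,b$, define functions on $\ZZ_{\geq0}^2$ by
\begin{align*}
A^m(r,s)&=q^2(q)_{r+s+2}
\big\langle\phi^2_{r+1,s+1}\wedge\phi^1_{r+1,s+1}\wedge\phi^0_{r+1,s+1}\big\rangle_m,\\
P^m_a(r,s)&=q^{a+2}(q)_{r+s+1}
\big\langle\phi^{a+2}_{r+1,s}\wedge\phi^1_{r,s+1}\wedge\phi^0_{r,s+1}\big\rangle_m,\\
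B^m_{a,b}(r,s)&=q^{a+b+2}(q)_{r+s}
\big\langle\phi^{a+b+2}_{r+1,s-1}\wedge\phi^{b+1}_{r,s}\wedge\phi^0_{r-1,s+1}\big\rangle_m
=(q)_{r+s}W_{(m-3-a-b,a,b)}(r,s).
\end{align*}
On such functions we let $T_{i,j}$ act by
\begin{align}
(T_{i,j}f)(R,S)=\sum_{r,s\geq0}\frac{q^{Q(r,s)+ir+js}}{(q)_{R-r}(q)_{S-s}}f(r,s).
\end{align}

\begin{lem}
\label{lem:raise}
We have
\begin{align}
T_{1,1}A^m=A^{m+3},\qquad T_{0,1}P^m_a=P^{m+3}_{a+1},\qquad
T_{0,0}B^m_{a,b}=B^{m+3}_{a+1,b+1}.
\end{align}
\end{lem}
\begin{proof}
Each of the three functions has the form
\begin{align}
\sum_{v\in L}\chi(v)\,q^{m(|v|^2-2)/6-\nu\cdot(v-w)}\,\Phi_u(r+\xi,s+\eta),\qquad
u=v-\alpha+(\xi,\xi,\xi),
\label{eqn:shape}
\end{align}
with the data in the following table.
\begin{align*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & \nu & \alpha & (\xi,\eta) & (i,j)\\ \hline
A^m & (2,1,0) & (1,1,1) & (1,1) & (1,1)\\
P^m_a & (a+2,1,0) & (1,0,0) & (\frac13,\frac23) & (0,1)\\
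B^m_{a,b} & (a+b+2,b+1,0) & (1,0,-1) & (0,0) & (0,0)
\end{array}
\end{align*}
In each row one checks that
\begin{align*}
Q(r+\xi,s+\eta)=Q(r,s)+ir+js+Q(\xi,\eta),\qquad
\tfrac12|u|^2-Q(\xi,\eta)=\tfrac12(|v|^2-2)-\alpha\cdot(v-w).
\end{align*}
For $r,s\in\ZZ$, a non-zero term of \eqref{eqn:shape} has $r+\xi\geq\max(u_0,u_1,u_2)\geq0$
and $s+\eta\geq-\min(u_0,u_1,u_2)\geq0$. In the first row the maximum and minimum are
non-zero, because $u=v$ and $\chi(0)=0$. So in every row a non-zero term has $r,s\geq0$,
and the sum defining $T_{i,j}$ may be extended to $\ZZ^2$.

Lemma \ref{lem:bailey} now shows that $T_{i,j}$ multiplies the term indexed by $v$ by
$q^{(|v|^2-2)/2-\alpha\cdot(v-w)}$. This replaces $(m,\nu)$ by $(m+3,\nu+\alpha)$. Adding a
constant to all entries of $\nu$ leaves \eqref{eqn:shape} unchanged, so the lemma follows.
\end{proof}

\begin{lem}
\label{lem:link}
We have
\begin{align}
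P^m_0=A^m,\qquad P^m_{-1}=q^rA^m,\qquad B^m_{a,0}=P^m_a-q^{s+1}P^m_{a-1}.
\end{align}
\end{lem}
\begin{proof}
Put $f_\nu=\phi^\nu_{r+1,s+1}$, $x=q^{r+1}$ and $y=q^{s+1}$. By \eqref{eqn:col}, the wedge
product in $P^m_a$ is
\begin{align*}
(f_{a+2}-yf_{a+1})\wedge(f_1-xf_2)\wedge(f_0-xf_1).
\end{align*}
This is $f_2\wedge f_1\wedge f_0$ times $1-xy$ if $a=0$, and times $x(1-xy)$ if $a=-1$,
which proves the first two equations. For the third, \eqref{eqn:col} and \eqref{eqn:merge}
give
\begin{align*}
\phi^{a+2}_{r+1,s-1}\wedge\phi^1_{r,s}\wedge\phi^0_{r-1,s+1}
=(1-q^{r+s+1})\big(\phi^{a+2}_{r+1,s}-q^s\phi^{a+1}_{r+1,s}\big)
\wedge\phi^1_{r,s+1}\wedge\phi^0_{r,s+1}.
\end{align*}
Apply $q^{a+2}(q)_{r+s}\langle\,\cdot\,\rangle_m$ to both sides.
\end{proof}

\subsection{Proof of the main theorem}
The two lemmas combine into the finite identity for which the Bailey tree was used in
\cite{War}.

\begin{thm}[{cf.\ \cite[Eq.\ (5.14)]{War}}]
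\label{thm:finite}
Let $m=3k+\tau$, $0\leq a,b\leq k-1$ and $r_0,s_0\geq0$. Then
\begin{align}
B^m_{a,b}(r_0,s_0)=
\sum_{\substack{r_1,\dots,r_{k-1}\geq0\\ s_1,\dots,s_{k-1}\geq0}}
(1-q^{1+r_a+s_b})\,g_\tau(r_{k-1},s_{k-1})
\prod_{i=1}^{k-1}\frac{q^{Q(r_i,s_i)+[i>a]r_i+[i>b]s_i}}{(q)_{r_{i-1}-r_i}(q)_{s_{i-1}-s_i}}.
\label{eqn:finite}
\end{align}
\end{thm}
\begin{proof}
By \eqref{eqn:sym} and the symmetry of $Q$ and $g_\tau$, both sides are invariant under
$(a,r_0)\leftrightarrow(b,s_0)$. We may thus take $a\geq b$. Lemma \ref{lem:link} gives
$B^{3+\tau}_{0,0}=(1-q^{r+s+1})A^{3+\tau}$, so $A^{3+\tau}=g_\tau$ by Lemma
\ref{lem:start}. Lemmas \ref{lem:raise} and \ref{lem:link} then give, in turn,
\begin{align*}
A^{m-3a}&=T_{1,1}^{k-1-a}g_\tau,\\
B^{m-3b}_{a-b,0}&=P^{m-3b}_{a-b}-q^{s+1}P^{m-3b}_{a-b-1}
=T_{0,1}^{a-b}A^{m-3a}-q^{s+1}\,T_{0,1}^{a-b}\big(q^rA^{m-3a}\big),\\
B^m_{a,b}&=T_{0,0}^b\,B^{m-3b}_{a-b,0}.
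\end{align*}
Compose these, and let $(r_i,s_i)$ be the summation variables of the $i$th operator from
the left. The factors $q^{s+1}$ and $q^r$ become $q^{s_b+1}$ and $q^{r_a}$, and the result
is \eqref{eqn:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(a,b)=(c_1,c_2)$ in \eqref{eqn:finite} and let $s_0\to\infty$. The left side tends to
$F_{c,r_0}/(q)_\infty^2$ by Corollary \ref{cor:GK}. On the right the limit may be taken
termwise, as $Q$ is positive definite. The factor $1/(q)_{s_0-s_1}$ becomes $1/(q)_\infty$,
and $q^{s_0}$ becomes $0$.

Now multiply by $(q)_\infty(z)_\infty z^{r_0}$ and sum over $r_0\geq0$. By \eqref{eqn:H}
the left side becomes $H_c(z)$. On the right we use \eqref{eqn:qbinthm} in the forms
\begin{align*}
(z)_\infty\sum_{r_0}\frac{z^{r_0}}{(q)_{r_0-r_1}}=z^{r_1},\qquad
(z)_\infty\sum_{r_0}\frac{z^{r_0}q^{r_0}}{(q)_{r_0-r_1}}=(1-z)z^{r_1}q^{r_1}.
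\end{align*}
The term $1$ of $1-q^{1+r_a+s_b}$ contributes $S_m(\ee_a\mid\ee_b)$. The other term
contributes $0$ if $b=0$, and $-qS_m(\ee_{a-1}\mid\ee_{b-1})$ if $a,b>0$. If $a=0<b$, it
contributes $-q(1-z)S_m(\ee_{-1}\mid\ee_{b-1})$.
\end{proof}

\section{The complete sets}
\label{sec:complete}

After a rotation, Theorem \ref{thm:main} covers every profile whose second largest part,
counted with multiplicity, is at most $k-1$. As in \cite{KR}, the other profiles are found
by solving \eqref{eqn:Hrec} for one of its terms.

\subsection{Moduli \texorpdfstring{$5$, $6$, $8$}{5, 6, 8}}
Here there are no other profiles, so \eqref{eqn:main} is the complete set.

\subsection{Mod \texorpdfstring{$7$}{7}}
Only $(2,2,0)$ remains. The recursion for $(3,1,0)$ gives
\begin{align}
H_{(2,2,0)}(z)=H_{(3,1,0)}(z/q)-H_{(3,0,1)}(z)+(1-z)H_{(2,1,1)}(zq)
=S_7(-1\mid1)-zS_7(1\mid0).
\end{align}

\subsection{Mod \texorpdfstring{$10$}{10}}
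Three profiles remain. The recursions for $(5,2,0)$, $(4,2,1)$ and $(4,0,3)$ give
\begin{align*}
H_{(4,3,0)}(z)&=H_{(5,2,0)}(z/q)-H_{(5,1,1)}(z)+(1-z)H_{(4,2,1)}(zq),\\
H_{(3,3,1)}(z)&=H_{(4,2,1)}(z/q)-H_{(4,1,2)}(z)-zH_{(5,2,0)}(z)+(1-z)H_{(3,2,2)}(zq),\\
H_{(4,0,3)}(z)&=H_{(3,3,1)}(zq)+H_{(5,0,2)}(zq)-(1-zq)H_{(4,1,2)}(zq^2),
\end{align*}
where the second line has been shortened using the first. Inserting \eqref{eqn:main} and
writing $S=S_{10}$, we recover the formulas of \cite{KR}:
\begin{align}
H_{(4,3,0)}(z)&=S(-1,0\mid1,1)-S(0,1\mid0,1)+(1-z)S(1,0\mid0,1)+zqS(1,1\mid1,1),\\
H_{(3,3,1)}(z)&=S(-1,0\mid0,1)-qS(-1,1\mid1,1)-S(0,1\mid0,0)-zS(0,0\mid1,1)\notag\\
&\quad+(1-z)S(1,0\mid0,0)+zqS(1,1\mid0,1),\\
H_{(4,0,3)}(z)&=H_{(3,3,1)}(zq)+zqS(2,1\mid0,0).
\end{align}

\subsection{All moduli}
The same elimination works in general.

\begin{cor}[{cf.\ \cite[Thm.\ 5.4]{KR}}]
For every $m\geq5$ and every composition $c$ of $m-3$, the series $H_c(z)$ lies in the
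$\ZZ[z,q^{\pm1}]$-span of the sums $S_m(\rho\mid\sigma)$.
\end{cor}
\begin{proof}
The span is stable under $z\mapsto zq^{\pm1}$. We induct on the second largest part $h$ of
$c$, and may assume $h\geq k$. The smallest part is then at most $3k-2-2h\leq h-2$. Up to
rotation, $c$ is of one of the following two types.

If $c=(c_0,h,c_2)$ with $c_0\geq h$, use \eqref{eqn:Hrec} for $(c_0+1,h-1,c_2)$. The term
$J=\{0\}$ is $H_c(zq)$. Every other profile that occurs has its last two parts less than
$h$, except for $(c_0+1,h,c_2-1)$ when $c_2>0$. Induction on $c_2$ settles this type.

If $c=(c_0,c_1,h)$ with $c_0>h$, then $c_1\leq h-3$, and we use \eqref{eqn:Hrec} for
$(c_0,c_1+1,h-1)$. The term $J=\{1\}$ is $H_c(zq)$. Every other profile has its last two
parts less than $h$, except for $(c_0-1,c_1+1,h)$. This is a rotation of a profile of the
first type if $c_0=h+1$, so induction on $c_0$ finishes the proof.
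\end{proof}

Finally, Borodin's product formula \cite{Bor} states that
\begin{align}
H_c(1)=F_c(1,q)=\frac{(q^m;q^m)_\infty^2}{(q)_\infty^3}\,
\theta(q^{c_0+1},q^{c_1+1},q^{c_2+1};\,q^m).
\end{align}
Setting $z=1$ therefore turns every formula above into a sum-product identity. This
includes all the mod $6$ and mod $10$ identities of \cite{KR}. For example, $c=(2,1,0)$
gives
\begin{align}
\sum_{r,s\geq0}\frac{q^{r^2-rs+s^2+s}}{(q)_{r+s}(q)_{r+s+1}}\qbin{r+s}{r}_{q^3}
=\frac{1}{(q)_\infty\,\theta(q,q^2;\,q^6)}.
\end{align}

\end{document}
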